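# Spin gap in the π-flux SU(N) Hubbard model on a square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Mott insulator of the half-filled π-flux SU(N) Hubbard model has a spin gap when $N$ is even, finite and sufficiently large. The result is uniform in the lattice size and covers couplings from $U\sim Nt$ to $U\sim Nt\,e^{c\sqrt N}$. Matching upper and lower bounds show that the gap is asymptotically $2Nt^2/U$. Spin correlations decay exponentially, so antiferromagnetic order is absent, and the staggered structure factor is asymptotically $(N^2-1)/2$. The proof combines reflection positivity with a self-avoiding expansion of the Green's function, in which the fermion determinant controls all resonances. No valence bond pattern is assumed.

## I. Introduction

Alkaline-earth atoms in optical lattices realize Hubbard models with SU(N) symmetry [1]. A basic question about these models is whether a large number of flavors can destroy magnetic order in the Mott insulator.

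Zhou, Wu and Wang [2] addressed this question for the π-flux SU(4) model by quantum Monte Carlo (QMC) simulations. They found a transition from a Dirac semimetal to a valence bond solid (VBS), with no antiferromagnetic (AF) order up to $U/t=20$. They estimated that the critical coupling grows linearly with $N$, and left the large-$U$ regime open. Later simulations measured a spin gap in the VBS, but found that AF order returns at large $U$ for $N=4$ [3,4]. For more flavors, simulations favor a VBS at strong coupling [5,6].

At $N=\infty$, the saddle points of the corresponding Heisenberg model are gapped dimer and box states [7–10]. Finite $N$ is harder to control. Kopper, Magnen and Rivasseau [11] proved mass generation in the large-$N$ Gross–Neveu model in one space dimension, where there are two isolated saddle points. Fabbri and Goller [12] obtained long-range order in lattice versions of that model from chessboard estimates, and left the gap open. For the zero-flux SU(2) Hubbard model at strong coupling, a recent preprint establishes AF order [13]. To our knowledge, neither a spin gap nor the absence of ground-state AF order has been proved for the Mott insulator of Ref. [2] at any finite $N$.

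In this paper we prove both for large even $N$, and determine the gap to leading order. There are two obstacles. The saddle points form an extensively degenerate family, so there is no preferred state to expand around. In addition, rare auxiliary-field configurations produce nearly zero fermion modes, which could carry spin over long distances. We use a local criterion that all the saddle points satisfy, apply a staggered field where it fails, and then remove that field by an exact expansion.

Section II defines the model and states the result. Section III proves decay of the Green's function, and Sec. IV derives the gap and the structure factor. Section V discusses the scope of the result. The probability estimates are proved in the appendices.

## II. Model and Method

### A. The SU(N) π-flux Hubbard model

For even $N$, consider

$$
H=K+\frac U2\sum_x q_x^2,\qquad K=\sum_{\alpha=1}^N K_\alpha,\qquad 
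K_\alpha=-\sum_{\langle xy\rangle}t_{xy}\,(c^\dagger_{x\alpha}c_{y\alpha}+{\rm h.c.}), \tag{1}
$$

where $q_x=\sum_\alpha(n_{x\alpha}-\frac12)$. The lattice is an $L\times L$ torus with $L$ a multiple of 16. The hoppings are $t_{xy}=\pm t$. Their signs multiply to $-1$ around every plaquette and every straight loop winding the torus. In the gauge of Ref. [2], this means antiperiodic boundary conditions. We write $\varepsilon_x=\pm1$ for the sublattice sign and $|x-y|$ for the graph distance.

Let $E_G$ be the lowest energy in Fock space. The spin gap $\Delta_s$ is the lowest energy of a half-filled SU(N) nonsinglet, minus $E_G$. With $S_{\alpha\gamma}(x)=c^\dagger_{x\alpha}c_{x\gamma}-\delta_{\alpha\gamma}n_x/N$, the imaginary-time spin correlation and the structure factor at $\vec Q=(\pi,\pi)$ are

$$
S(x,y;\tau)=\sum_{\alpha,\gamma}\langle S_{\alpha\gamma}(x,\tau)S_{\gamma\alpha}(y,0)\rangle,\qquad 
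S(\vec Q)=\frac1{L^2}\sum_{x,y}\varepsilon_x\varepsilon_yS(x,y;0).
$$

Ground-state expectations are the $\beta\to\infty$ limits of thermal ones. The natural coupling and energy scale are

$$
u=\frac{U}{Nt},\qquad m=\frac{Nt^2}{U}.
$$

**Theorem.** *For every $\delta\in(0,1)$ there are constants $C_\delta,c_\delta>0$, independent of $L,N,U,t$, with the following property. If*

$$
C_\delta\le u\le e^{c_\delta\sqrt N}, \tag{2}
$$

*then every ground state is a half-filled singlet, and for all $x,y$ and $\tau\ge0$,*

$$
(1-\delta)\frac{2Nt^2}{U}\le\Delta_s\le(1+\delta)\frac{2Nt^2}{U}, \tag{3}
$$

$$
0\le\varepsilon_x\varepsilon_yS(x,y;\tau)\le C_\delta N^2u^4\,e^{-2(1-\delta)m\tau-c_\delta|x-y|/u}, \tag{4}
$$

$$
\frac12\le\frac{S(\vec Q)}{N^2-1}\le\frac12+\delta. \tag{5}
$$

In particular, the AF order parameter $\sqrt{S(\vec Q)}/L$ vanishes as $1/L$. The value $2Nt^2/U$ is the gap of an isolated strong-coupling dimer, as saddle-point theory predicts. The theorem shows that it survives in the coupled lattice at finite $N$.

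From now on we set $m=1$, so that $t=u$ and $U=Nu^2$. We put $\Omega=\beta L^2$ and take $\beta$ large with everything else fixed. The proof uses a small number $\eta$, chosen in terms of $\delta$, and a smaller number $\sigma$. Constants $C,c$ are absolute, while $C_\eta,c_\eta$ may depend on $\eta$. By choosing the constants in Eq. (2) last, we may assume that $1/u$, $1/N$ and $(\ln u)^2/N$ are as small as needed.

### B. Auxiliary-field representation

We decouple the interaction in the density channel, as in determinant QMC. Let $\theta_x(\tau)$ be independent Brownian motions of variance $U\tau$, started from uniformly distributed angles. Their law and expectation are $\mathbb P$ and $\mathbb E$. For a bounded real field $M_x(\tau)$, define the one-flavor trace

$$
Z[M]={\rm Tr}\,\mathcal T\exp\Big\{-\int_0^\beta\! d\tau\Big[K_1+\sum_x(i\dot\theta_x+\varepsilon_xM_x)(n_{x1}-\tfrac12)\Big]\Big\},
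$$

and write $Z=Z[0]$. A gauge transformation removes $\dot\theta$ and defines this expression for each path. The phases $\theta_x$ are the slave rotors of Ref. [14].

We have ${\rm Tr}\,e^{-\beta H}=\mathbb E Z^N$. The transformation $c_x\to\varepsilon_xc_x^\dagger$ gives $\overline{Z[M]}=Z[-M]$. Thus $Z$ is real, and $d\mu=Z^Nd\mathbb P/\mathbb EZ^N$ is a probability measure.

Moreover, $\mathbb E|Z[M]|^N$ is the partition function of $H$ with field $M$ acting on half of the flavors and $-M$ on the others. Hölder's inequality for traces therefore gives

$$
\big\langle|Z[M]/Z|^N\big\rangle_\mu^{1/N}\le\exp\Big(\frac12\sum_x\int_0^\beta|M_x|\,d\tau\Big). \tag{6}
$$

After the gauge transformation, the one-particle operator is

$$
D=\partial_\tau+h(\tau),\qquad h_{xy}=-t_{xy}e^{i(\theta_x-\theta_y)}.
$$

Its boundary condition is $f_x(\beta)=-e^{i\vartheta_x}f_x(0)$, where $\vartheta_x=\theta_x(\beta)-\theta_x(0)$. The operator $A=\varepsilon D$ is anti-self-adjoint, and $G=A^{-1}$ exists $\mu$-almost surely. Wick's theorem and SU(N) invariance give the familiar positive representation

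$$
S(x,y;\tau)=(N^2-1)\,\varepsilon_x\varepsilon_y\big\langle|G(x,\tau;y,0)|^2\big\rangle_\mu, \tag{7}
$$

where $\tau=0$ is understood as $0^+$.

Let $p=-i\partial_\tau$ and $R=\sqrt{p^2+1}$, and let $\Pi$ project onto $|p|\le\Lambda$. We use the standard Matsubara determinant formula

$$
|Z[M]|=|Z_0|\lim_{\Lambda\to\infty}\big|\det\nolimits_\Pi R^{-1/2}(A+M)R^{-1/2}\big|. \tag{8}
$$

Here $\det_\Pi$ is the determinant of the compression to the range of $\Pi$. The factor $Z_0=\prod_x2\cosh[(\varepsilon_x\beta+i\vartheta_x)/2]$ is the trace at $h=0$, $M=1$, so $\ln|Z_0|=\Omega/2+o(1)$. The relative perturbation $(i\varepsilon p+1)^{-1}(\varepsilon h+M-1)$ is Hilbert–Schmidt. Hence the inverses of the compressions of $A+M$ converge in norm whenever $Z[M]\ne0$.

## III. Gap opening mechanism

### A. Good and bad cells

Let $\|\cdot\|$ be the space-time $L^2$ norm, and set $\|f\|_\pm=\|R^{\pm1/2}f\|$. If $h$ were a static Hermitian matrix with square one, we would have $\|Df\|_-=\|f\|_+$ for every $f$. All dimer and box saddle points have this property. We use it as a local criterion.

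Take $\eta\le10^{-3}$ with $\ell=1/\eta$ an integer. Put $\rho=4\ell^2$, and let $\beta$ be a multiple of $\rho$. A *cell* is an $8\times8$ square of sites times an interval $I_j=[(j-1)\ell,(j+1)\ell]$. Its *core* is the central $2\times2$ square. We use all translates of the square by even vectors, so that for each $j$ the cores tile the lattice.

A cell is *good* if

$$
\big|\,\|Df\|_--\|f\|_+\big|\le\eta\|f\|_+ \tag{9}
$$

for every $f$ with square-integrable derivative that is supported in $I_j$ and within distance two of the core. Otherwise it is *bad*.

In this definition the norms are evaluated on the infinite time axis. The event then depends only on the increments of $\theta$ inside the cell. The kernels of $R^{\pm1}$ are smooth and decay exponentially away from zero. For functions supported in a cell, the norms on the time circle therefore differ by a factor $1+o(1)$ as $\beta\to\infty$.

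**Proposition 1.** *For sufficiently small $\sigma$, and with suitable constants in Eq. (2),*

$$
\Big|\frac{E_G}{NL^2}+\frac14\Big|\le C\sigma. \tag{10}
$$

*Furthermore, for all large $\beta$ and any $k$ distinct cells,*

$$
\mu(\text{all }k\text{ cells are bad})\le e^{-c_\eta Nk}. \tag{11}
$$

The proof is given in Appendices A and B.

### B. A staggered field on the bad cells

Fix $\theta$ and put $r=\lceil\ln u\rceil$. Let $\mathcal S$ consist of the points $(x,\tau)$ such that, for some bad cell, $\tau$ lies in its interval and $x$ is within distance $r$ of its core. Using the $\ell^1$ distance in space-time, define

$$
\phi=\frac\pi2\max\Big\{0,\,1-\frac{{\rm dist}(\,\cdot\,,\mathcal S)}{\rho}\Big\},\qquad M=\sin\phi.
$$

**Proposition 2.** *For every $\theta$ and $f$,*

$$
\|(A+M)f\|\ge(1-C\eta)\|f\|. \tag{12}
$$

*Proof.* Let $\zeta_j=\cos[\pi(\tau-j\ell)/2\ell]$ on $I_j$, and zero elsewhere. Then $\sum_j\zeta_j^2=1$ and

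$$
\sum_j\|(A+M)\zeta_jf\|^2=\|(A+M)f\|^2+(\pi/2\ell)^2\|f\|^2.
$$

It thus suffices to treat $f$ supported in one $I_j$. We may freeze $\phi$ at $\tau=j\ell$, which changes $M$ by at most $C\eta$. We may also assume $\|f\|=1$ and $\|(A+M)f\|\le1$, so that $\|Df\|\le2$.

Call a site good or bad according to the cell over $I_j$ whose core contains it. Let $f_x$ be the part of $f$ on site $x$, and put $a_x=\|f_x\|_+$. Consider the Hermitian form

$$
w(f,g)=\langle Df,R^{-1}Dg\rangle-\langle f,Rg\rangle.
$$

It satisfies $w(f_x,f_y)=0$ for $|x-y|>2$. If $x$ is good, Eq. (9) gives

$$
|w(f_x,f_y)|\le3\eta\,a_xa_y,\qquad \|Df_x\|_-\le2a_x. \tag{13}
$$

Since $a_x^2=\langle Df_x,R^{-1}Df\rangle-w(f_x,f)$, every good site obeys

$$
a_x\le2\Big(\sum_{|y-x|\le1}\|(Df)_y\|^2\Big)^{1/2}+3\eta\sum_{|y-x|\le2}a_y.
$$

Let $b_n$ be the $\ell^2$ norm of $(a_x)$ over sites at distance at least $n$ from all bad sites. The last sum has 13 terms, so $b_n\le C+39\eta\,b_{n-2}$ for $n\ge2$. Also $b_0^2\le1+\|\partial_\tau f\|\le3+4u$. Iteration gives $b_r\le C$.

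The angle $\phi$ changes by at most $C/\rho$ across a bond. It changes only if both ends are at distance at least $r$ from all bad sites. On such a bond, $\|h_{xy}f_y\|_-\le\|Df_y\|_-\le2a_y$. Therefore

$$
\|[D,\cos\phi]f\|_-\le C/\rho,\qquad|\langle f,[M,A]f\rangle|\le C/\rho.
$$

The function $f\cos\phi$ lives on good sites, so Eq. (13) yields

$$
\|Df\|\ge\|D(f\cos\phi)\|_--C/\rho\ge\sqrt{1-39\eta}\,\|f\cos\phi\|-C/\rho.
$$

It follows that

$$
\|(A+M)f\|^2=\|Df\|^2+\|f\sin\phi\|^2+\langle f,[M,A]f\rangle\ge1-C\eta.\qquad\square
$$

The operator $A+M$ has compact resolvent, so $\tilde G=(A+M)^{-1}$ exists. Its decay follows by the Combes–Thomas argument [15]. Introduce the distance

$$
d\big((x,\tau),(y,\tau')\big)=(1-C_1\eta)|\tau-\tau'|+\eta|x-y|/u,
$$

with time differences measured on the circle. If $\psi$ is real and 1-Lipschitz for $d$, then $\|e^\psi Ae^{-\psi}-A\|\le1-C_1\eta+5\eta$. For a large enough absolute constant $C_1$, Eq. (12) gives $\|e^\psi\tilde Ge^{-\psi}\|\le1/\eta$.

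Now partition space-time into *boxes* of duration $\rho$, with spatial sides between $r+\rho$ and $2(r+\rho)$. If $L<r+\rho$, use side $L$. Every box has volume at most $v=C_\eta\ln^2u$ and $d$-diameter at most $C_\eta$. Measuring distances between box centers, we obtain

$$
\|1_B\tilde G1_{B'}\|\le C_\eta e^{-d(B,B')}. \tag{14}
$$

Call a box *marked* if $M$ does not vanish identically on it. One bad cell marks at most $C$ boxes, and at most $Cv$ cells can mark a given box. Summing Eq. (11) over the choice of one responsible cell per box gives

$$
\mu(k\text{ given boxes are all marked})\le\big(Cv\,e^{-c_\eta N}\big)^k. \tag{15}
$$

### C. Removal of the staggered field

**Proposition 3.** *Let $0\le\tau\le\beta/2$, and suppose that $|x-y|>2$ or $\tau>2$. Then*

$$
\big\langle|G(x,\tau;y,0)|^4\big\rangle_\mu^{1/4}\le C_\eta u^2\,e^{-(1-C\eta)\tau-\eta|x-y|/2u}. \tag{16}
$$

Self-avoiding resolvent expansions and moment bounds are standard in localization theory [16,17]. Here a ratio of fermion determinants takes the place of the usual independence of the disorder.

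*Proof.* For a union $X$ of marked boxes, put $M_X=M1_X$ and $G_X=(A+M_X)^{-1}$. This inverse exists whenever $G$ does. Indeed, $(A+M_X)f=0$ implies $\langle f,M_Xf\rangle=0$, and hence $Af=0$.

For a marked box $B$ outside $X$, define

$$
T_{X,B}=1+M_B^{1/2}G_XM_B^{1/2}.
$$

The resolvent identity gives

$$
G_X=\tilde G+\sum_{B\not\subset X}\tilde GM_BG_X,\qquad M_B^{1/2}G_X=T_{X,B}M_B^{1/2}G_{X\cup B}.
$$

Starting from $X=\emptyset$ and iterating, we obtain the finite sum

$$
G=\sum_{k\ge0}\ \sum_{B_1,\dots,B_k}\tilde G\prod_{i=1}^k\Big(M_{B_i}^{1/2}\,T_{X_{i-1},B_i}\,M_{B_i}^{1/2}\,\tilde G\Big). \tag{17}
$$

The $B_i$ are distinct marked boxes, $X_i=B_1\cup\dots\cup B_i$, and the product is ordered from left to right.

The operators $T$ contain the resonances. Since $G_X+G_X^\dagger=2G_X^\dagger M_XG_X\ge0$, every singular value of $T_{X,B}$ is at least one. The same holds with the cutoff $\Pi$, where the largest singular value is consequently bounded by $|\det T_{X,B}|$. Removing the cutoff with Eq. (8) gives

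$$
1\le\|T_{X,B}\|\le\frac{|Z[M_{X\cup B}]|}{|Z[M_X]|}.
$$

The same argument shows that $|Z[M]|$ is increasing on nonnegative fields. The ratios telescope along each term of Eq. (17), so

$$
\prod_{i=1}^k\|T_{X_{i-1},B_i}\|\le\frac{|Z[M_{X_k}]|}{|Z|}\le\frac{|Z[1_{X_k}]|}{|Z|}. \tag{18}
$$

For a fixed sequence of boxes, the field $1_{X_k}$ does not depend on $\theta$, so Eq. (6) applies. Using $N\ge8$, Eq. (15) and Hölder's inequality, we find

$$
\Big\|\,1_{\{B_1,\dots,B_k\text{ marked}\}}\frac{Z[1_{X_k}]}{Z}\Big\|_{L^4(\mu)}\le z^k,\qquad z=\big(Cv\,e^{-c_\eta N}\big)^{1/8}e^{v/2}.
$$

Because $v/N$ is small, $z$ is exponentially small in $N$. We insert this and Eq. (14) into Eq. (17). The triangle inequality for $d$ and the bound $\sum_{B'}e^{-\eta d(B,B')}\le C_\eta u^2$ give

$$
\big\langle\|1_BG1_{B'}\|^4\big\rangle_\mu^{1/4}\le C_\eta e^{-(1-\eta)d(B,B')}\sum_{k\ge0}(C_\eta u^2z)^k. \tag{19}
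$$

In the range (2), the series is at most two.

It remains to pass to kernel values. If $Df=0$ at site $x$ during $[\tau-1,\tau]$, then

$$
f_x(\tau)=\int_{\tau-1}^{\tau}\big[f_x(s)-(s-\tau+1)(hf)_x(s)\big]\,ds.
$$

The right side is a local linear functional of norm at most $1+2u$. Since $G^\dagger=-G$, this identity applies to both arguments of $G$ when they are separated as assumed. Thus $|G(x,\tau;y,0)|$ is at most $Cu^2$ times a sum of boundedly many nearby block norms. Equation (19) now gives Eq. (16). $\square$

## IV. Nature of the Mott insulator

### A. Spin correlations and the spin gap

Equations (7) and (16) prove Eq. (4) for separated points. For the remaining points we use the trivial bound $|S(x,y;\tau)|\le N^2-1$.

Decay of one correlation function does not exclude low-lying states to which it does not couple. We therefore consider the conserved charges $Q_\alpha=\sum_x(n_{x\alpha}-\frac12)$. At fixed $\theta$ the flavors are independent. Since $Q_\alpha$ is conserved, its variance at fixed $\theta$ can be evaluated with the two factors a time $\beta/2$ apart. It equals

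$$
\mathcal V=\sum_{x,y}\varepsilon_x\varepsilon_y|G(x,\beta/2;y,0)|^2.
$$

Equation (16) then bounds two thermal averages:

$$
\langle(Q_1-Q_2)^2\rangle=2\langle\mathcal V\rangle_\mu=O\big(e^{-(1-C\eta)\beta}\big), \tag{20}
$$

$$
\langle(Q_1-Q_2)^2(Q_3-Q_4)^2\rangle=4\langle\mathcal V^2\rangle_\mu=O\big(e^{-2(1-C\eta)\beta}\big). \tag{21}
$$

The prefactors depend on $L$, but the exponents do not. Both left sides are sums of nonnegative Boltzmann terms.

By Eq. (20) and flavor symmetry, any state whose charges are not all equal lies at least $1-C\eta$ above $E_G$. To treat equal charges $Q_\alpha=q\ne0$, let $Z^{(q)}$ be the one-flavor trace at charge $q$. Particle-hole symmetry gives $\overline{Z^{(q)}}=Z^{(-q)}$. Hence $\mathbb E(Z^{(q)})^N\le\mathbb E|Z^{(q)}|^N$, and the right side is the partition function of the sector $(q,\dots,q,-q,\dots,-q)$. These states therefore obey the same energy bound. All $Q_\alpha$ vanish on the ground space, which consequently consists of half-filled singlets.

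The highest weight $(Q_1,\dots,Q_N)$ of a half-filled nonsinglet multiplet is a nonzero, nonincreasing integer vector with sum zero. It majorizes $(1,0,\dots,0,-1)$, so the multiplet contains a state of weight $(1,0,-1,0,\dots,0)$. This state contributes to Eq. (21). Letting $\beta\to\infty$ gives

$$
\Delta_s\ge2(1-C\eta). \tag{22}
$$

### B. The antiferromagnetic structure factor

Put $s_Q=S(\vec Q)/(N^2-1)$. The kernel $G(x,\tau;x,0)$ jumps by $\varepsilon_x$ at $\tau=0$. Together with $G^\dagger=-G$, this gives ${\rm Re}\,G(x,0^+;x,0)=\varepsilon_x/2$. Hence $S(x,x;0)\ge(N^2-1)/4$.

In a singlet, $\sum_yS(x,y;0)=0$. The staggered sum over $y$ is therefore twice the sum over the sublattice of $x$, whose terms are nonnegative by Eq. (7). Thus

$$
s_Q\ge\tfrac12. \tag{23}
$$

For the upper bounds we use the single-mode sum rule. The operator $O=\sum_x\varepsilon_xS_{12}(x)$ satisfies $[O^\dagger,[H,O]]=-2(K_1+K_2)$. Both $O$ and $O^\dagger$ create nonsinglets from the ground state, and $\langle O^\dagger O\rangle=\langle OO^\dagger\rangle=L^2s_Q$. It follows that

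$$
\Delta_s\,s_Q\le-\frac{2\langle K\rangle}{NL^2}. \tag{24}
$$

At fixed $U$, the variational principle gives $E_G((1+\sqrt\sigma)t)\le E_G(t)+\sqrt\sigma\,\langle K\rangle$. Equation (10) applies to both hoppings after $C_\delta$ is doubled, and its energy unit scales as $t^2$. We obtain $-\langle K\rangle\le(\frac12+C\sqrt\sigma)NL^2$, and hence

$$
\Delta_s\,s_Q\le1+C\sqrt\sigma.
$$

Together with Eqs. (22) and (23), this proves Eqs. (3) and (5) for small $\eta$ and $\sigma$. $\square$

## V. Conclusions and Discussions

For large even $N$, the π-flux SU(N) Hubbard model has a spin gap asymptotic to $2Nt^2/U$ and no AF order throughout the range (2). The lower end of this range has the correct order in $N$. Equations (23) and (24) hold whenever the ground states are half-filled singlets, and with $\|K\|\le2NtL^2$ they give $\Delta_s\le8t$. The conclusions of the theorem therefore cannot hold for $U\ll Nt$.

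Zhou, Wu and Wang suggested that ring exchange stabilizes the nonmagnetic state at $N=4$ [2]. By power counting, its strength relative to superexchange is $u^{-2}$. At the upper end of our range this is smaller than any power of $1/N$, yet the gap is still $2m$ to leading order. This indicates that at large $N$ the gap is produced by superexchange.

The theorem has definite limits. We have not evaluated the threshold in $N$, and we make no claim for $N=4$. The proof does not reach $U=\infty$ at fixed $N$, and it needs the π flux for reflection positivity. It does not establish long-range VBS order or the order of the Mott transition.

## Appendix A: Reflection positivity

For spatial reflections we follow Lieb [18]; see also Ref. [19]. Cut the torus into equal halves along two parallel lines that bisect bonds. Choose a gauge in which $t_{xy}=t$ on all cut bonds, while mirror-image bonds have opposite signs. This gives flux π through the cut plaquettes and sign $(-1)^{L/2-1}=-1$ around a straight loop crossing both cuts. It is therefore a valid gauge for Eq. (1).

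Make a Jordan–Wigner transformation between the halves and a particle-hole transformation on the right half. The two halves are then described by the same real fermion matrices $b_x$, acting on different tensor factors. Their hopping terms coincide, their couplings to $i\dot\theta$ have opposite signs, and each cut bond becomes

$$
-t\,(b_x^\dagger\otimes b_x^\dagger+b_x\otimes b_x).
$$

The Dyson series in the cut bonds expresses $Z$ as a positive superposition of terms $\Phi(\theta_{\rm left})\overline{\Phi(\theta_{\rm right})}$, with the right field reflected onto the left half. The same is true of $Z^N$. Since the halves are independent under $\mathbb P$, the measure $\mu$ is reflection invariant and reflection positive.

For time reflections, regard $\mu$ as a measure on the increments of $\theta$ around the time circle. Under $\theta(\tau)\to\theta(-\tau)$, the evolution operator over half of the circle becomes its adjoint. Thus $Z={\rm Tr}[\mathcal U(\theta_+)\mathcal U(\theta_-)^\dagger]$, with $\theta_-$ the reflected field of the other half. This again has the required form.

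Condition (9) is invariant under static gauge transformations, and so is covariant under spatial reflections. It is also covariant under time reflections, because $-\partial_\tau+h=-\varepsilon D\varepsilon$.

The cells split into 32 tilings. Each has $n=\Omega/(128\ell)$ cells, with an even number in every direction. For a reflection-positive measure and reflection-covariant cell events, the chessboard estimate [20] states that

$$
\mu(k\text{ given cells of a tiling are bad})\le\mu(\text{all }n\text{ cells of that tiling are bad})^{k/n}.
$$

Among any $k$ cells, at least $k/32$ belong to one tiling. To prove Eq. (11), it therefore suffices to show that

$$
\mu(\text{all cells of a tiling are bad})\le e^{-c\eta^2Nn}. \tag{A1}
$$

## Appendix B: Proof of Proposition 1

### 1. Two energy bounds

On one bond, take one fermion of each flavor, symmetrized into a pseudospin of length $N/2$. The two-site Hamiltonian is $\mp t(S^++S^-)+US_z^2$. It couples $|0\rangle$ to $(|1\rangle+|{-1}\rangle)/\sqrt2$ with a matrix element of modulus at least $Nt/\sqrt2$. Its lowest energy is therefore at most $-N/2+N/(4u^2)$. A product of these states over a dimer covering gives

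$$
E_G\le-NL^2\Big(\frac14-\frac1{8u^2}\Big). \tag{B1}
$$

For a crude lower bound, let $K^{(x)}$ be the sum of the hopping terms at $x$, so that $\|K^{(x)}\|\le4Nt$. It has no matrix elements within the subspace $q_x=0$. Since $q_x$ is an integer, $|\langle K^{(x)}\rangle|\le2\|K^{(x)}\|\langle q_x^2\rangle^{1/2}$ in every state. Completing the square gives $\frac U2q_x^2+\frac12K^{(x)}\ge-8N^2t^2/U$. Applying this to $2N$ flavors at the same $t$ and $U$ yields

$$
\mathbb EZ^{2N}\le e^{32N\Omega+o(\beta)}. \tag{B2}
$$

### 2. Fluctuations of the phases

Orient each bond $b$ from the even to the odd sublattice. For bond fields write $(\lambda,h)=\sum_b\int_0^\beta\bar\lambda_bh_b\,d\tau$ and $\|\lambda\|^2=(\lambda,\lambda)$. For deterministic $\lambda$ we claim that

$$
\ln\mathbb Ee^{{\rm Re}(\lambda,h)}\le4\|\lambda\|^2/N. \tag{B3}
$$

If $|\lambda_b(\tau)|\le sN$ with $s\le u$, we claim the sharper bound

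$$
\ln\mathbb Ee^{{\rm Re}(\lambda,h)}\le\frac{\|\lambda\|^2}{2N}+\frac{Cs^3N\Omega}{u}. \tag{B4}
$$

By the Feynman–Kac formula, the left side is at most the time integral of the top eigenvalue of

$$
\mathcal L=\tfrac U2\nabla_\theta^2+Uj,\qquad j=U^{-1}\sum_b{\rm Re}\,\bar\lambda_bh_b.
$$

That eigenvalue is at most $\sup_\theta\mathcal L\Psi/\Psi$ for any smooth positive $\Psi$. Since $\nabla^2j=-2j$, the choice $\Psi=e^j$ gives $\mathcal L\Psi/\Psi=\frac U2|\nabla j|^2=:\omega_0$. Now $\omega_0\le4\sum_b|\lambda_b|^2/N$, which proves Eq. (B3).

The angular average of $\omega_0$ is $\bar\omega_0=\sum_b|\lambda_b|^2/(2N)$. Solve $\frac U2\nabla^2j'=\bar\omega_0-\omega_0$ mode by mode. Each Fourier mode involves at most three adjacent sites, so $\partial_{\theta_x}j=O(s/u)$ and $\partial_{\theta_x}j'=O(s^2/u^2)$. For $\Psi=e^{j+j'}$,

$$
\mathcal L\Psi/\Psi=\bar\omega_0+U\nabla j\cdot\nabla j'+\tfrac U2|\nabla j'|^2\le\bar\omega_0+CL^2Ns^3/u.
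$$

This proves Eq. (B4).

Finally, let $0\le J\le1$ be a trace-class operator on bond fields. Average the exponential of Eq. (B3) over a complex Gaussian $\lambda$ of covariance $NJ/8$. The result is

$$
\mathbb Ee^{N(h,Jh)/32}\le\det(1-J/2)^{-1}\le e^{{\rm Tr}J}. \tag{B5}
$$

### 3. Coarse graining

Identify a bond field $g$ with its Hermitian hopping matrix, and put $\hat g=R^{-1/2}gR^{-1/2}$. Let $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert–Schmidt norms. For $|g_b|\le2u$,

$$
\|\hat g\|_2^2=2(g,\kappa g)+o(\beta),\qquad\kappa(\nu)=\int\frac{d\omega}{2\pi R(\omega)R(\omega+\nu)}. \tag{B6}
$$

Here $g$ is extended by zero outside $[0,\beta]$, and $\kappa$ acts as a Fourier multiplier. The error comes from the periodic images of the exponentially decaying kernel of $R^{-1}$, and is uniform in $\theta$. We have $\kappa\le\frac12$ and $\kappa(\nu)\le C\ln(2+|\nu|)/(1+|\nu|)$.

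Let $P$ average over consecutive time slices of length $a$, with $1/a$ an integer. Put $\chi=Ph$ and $\xi=h-\chi$. We show that, outside an event $\mathcal E$ with $\mathbb P(\mathcal E)\le2e^{-34N\Omega}$,

$$
\|\chi\|^2\le C_2\Omega,\qquad(\xi,\kappa\xi)\le2\sigma^2\Omega,\qquad C_2=32\cdot35. \tag{B7}
$$

The first bound follows from Markov's inequality and Eq. (B5) with $J=P$, provided $N\ge2/a$.

For the second, frequencies $|\nu|>u^4$ contribute at most $Cu^{-4}\ln u\,\|h\|^2\le\sigma^2\Omega$. Let $\kappa_<$ be the remaining part of $\kappa$. Poincaré's inequality gives $\|(1-P)\kappa^{1/2}\|\le a\nu_0+\sup_{|\nu|>\nu_0}\kappa^{1/2}$ for every $\nu_0$. We can therefore choose $a=a(\sigma)$ such that

$$
J=C_2\sigma^{-2}(1-P)\kappa_<(1-P)\le1.
$$

Its trace is at most $C\sigma^{-2}\Omega\ln^2u\le N\Omega$. Equation (B5) gives the second bound.

By Eq. (B2) and the Cauchy–Schwarz inequality,

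$$
\mathbb E[Z^N1_{\mathcal E}]\le e^{-N\Omega+o(\beta)}. \tag{B8}
$$

Next we discretize $\chi$. Put $s=\sigma^{-5}$. Where $|\chi_b|\le s$, define $\chi^*_b$ by rounding the real and imaginary parts toward zero to multiples of $\sigma$. Elsewhere set $\chi_b^*=0$.

The event $\chi^*=\gamma$ implies ${\rm Re}(\gamma,h)\ge\|\gamma\|^2$. By Eq. (B4) with $\lambda=N\gamma$, its probability is at most $\exp(-N\|\gamma\|^2/2+Cs^3N\Omega/u)$. There are at most $(3s/\sigma)^{4\Omega/a}$ possible $\gamma$. For large $u$ and $N$ it follows that

$$
\mathbb Ee^{N\|\chi^*\|^2/2}\le e^{\sigma N\Omega}. \tag{B9}
$$

Outside $\mathcal E$, the discarded field $g=\chi1_{|\chi|>s}$ satisfies $\|g\|^2\le C\Omega$ and $\sum_b\int|g_b|\,d\tau\le C\Omega/s$. Let $E_1$ be the compression of $\hat g$ to $|p|\le\sigma^{-4}$. Writing it as a time integral of rank-one operators gives $\|E_1\|_1\le C\sigma^{-4}\Omega/s$. In $\hat g-E_1$, at least one of the two frequencies exceeds $\sigma^{-4}$. The Cauchy–Schwarz inequality in that frequency gives $\|\hat g-E_1\|_2^2\le C\sigma^2\|g\|^2$.

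Collect this remainder, $\hat\xi$ and the rounding error into $E_2$. Outside $\mathcal E$ we then have

$$
\hat h=\hat\chi^*+E_1+E_2,\qquad\|E_1\|_1\le C\sigma\Omega,\qquad\|E_2\|_2\le C\sigma\sqrt\Omega. \tag{B10}
$$

### 4. The determinant bound

This step is a time-dependent, quantitative version of Rokhsar's bound [9]. Put

$$
Y=R^{-1/2}DR^{-1/2}=ip/R+\hat h.
$$

Compress all operators by $\Pi$, which does not increase the norms in Eq. (B10). Write $Y=V|Y|$ with $V$ unitary, and set

$$
F=V-ip/R,\qquad W=F-\hat\chi^*.
$$

We use $\ln y\le y-1$ for the singular values of $Y$. Since $h$ has no on-site entries,

$$
\ln|\det Y|\le{\rm Re\,Tr}(V^\dagger Y-1)=-\tfrac12{\rm Tr}R^{-2}-\tfrac12\|F\|_2^2+{\rm Re\,Tr}\,F^\dagger\hat h.
$$

Insert Eq. (B10) and use $\|F\|\le2$. The last two terms are at most

$$
\tfrac12\|\hat\chi^*\|_2^2-\tfrac12\|W\|_2^2+2\|E_1\|_1+\big(\|W\|_2+\|\hat\chi^*\|_2\big)\|E_2\|_2.
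$$

As the cutoff is removed, ${\rm Tr}R^{-2}$ tends to $\Omega/2+o(\beta)$. Equations (8), (B6) and (B7) now give, outside $\mathcal E$ and for large $\beta$,

$$
\ln|Z|\le\frac\Omega4+\frac12\|\chi^*\|^2-\frac14\liminf_{\Lambda\to\infty}\|W\|_2^2+C\sigma\Omega. \tag{B11}
$$

Dropping the negative term and using Eqs. (B8) and (B9) gives $\mathbb EZ^N\le e^{(1/4+C\sigma)N\Omega}$. Together with Eq. (B1), this proves Eq. (10).

### 5. The cost of bad cells

Suppose that all $n$ cells of a tiling are bad and that $\mathcal E$ does not occur. In each cell choose $f_i$ violating Eq. (9), normalized so that $e_i=R^{1/2}f_i$ is a unit vector. Before compression, $Ye_i=R^{-1/2}Df_i$, and $|\,\|Ye_i\|-1|\ge\eta/2$ for large $\beta$.

The family $\{e_i\}$ satisfies

$$
\Big\|\sum_iz_ie_i\Big\|^2\le C\sum_i|z_i|^2, \tag{B12}
$$

and so does the family of normalized nonzero vectors $Ye_i$. To see this, take smooth cutoffs $\zeta_i$, equal to one on the cells, with bounded overlap and bounded time derivative. The map $(g_i)\mapsto\sum_i\zeta_ig_i$ is bounded in the norm $\|R\,\cdot\|$, and by duality also in the norm $\|R^{-1}\cdot\|$. By interpolation it is bounded in $\|\cdot\|_\pm$. Applying it to multiples of $f_i$ and $Df_i$ gives both claims.

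Define $e_i'=\Pi Ye_i/\|Ye_i\|$ if $\|Ye_i\|>1$, and $e_i'=-V\Pi e_i$ otherwise. Since $V$ is unitary, for large $\Lambda$ both cases give

$$
{\rm Re}\langle e_i',(\Pi Y\Pi-V)\Pi e_i\rangle\ge\eta/3.
$$

By Eq. (B12), the operator $\Gamma=\sum_i|e_i'\rangle\langle\Pi e_i|$ has $\|\Gamma\|\le C$ and $\|\Gamma\|_2\le C\sqrt n$. Pairing it with the compressed identity $Y-V=E_1+E_2-W$ yields

$$
\eta n/3\le C\|E_1\|_1+C\sqrt n\,\big(\|E_2\|_2+\|W\|_2\big).
$$

Recall that $\Omega=128\ell n$. If $\sigma$ is small compared with $\eta^2/\ell$, we obtain $\|W\|_2^2\ge c\eta^2n$. Equations (B8), (B9) and (B11) then give

$$
\mathbb E\big[Z^N1_{\{\text{all bad}\}}\big]\le e^{(1/4+C\sigma)N\Omega-c\eta^2Nn}+e^{-N\Omega+o(\beta)}.
$$

Dividing by $\mathbb EZ^N\ge e^{-\beta E_G}$ and using Eq. (B1) proves Eq. (A1) for small $\sigma$ and large $u$. This completes the proof of Proposition 1. $\square$
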